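\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\vspace{.2in}\noindent{\bf #1}\par\nobreak\vspace{.15in}}
\begin{document}

\begin{center}
{\large\bf The Matrix Element of $O_{11}$ to One Loop}

\vspace{.1in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the $K\to\pi\pi$, $K\to\pi$ and $K\to0$ matrix elements of the
gluon dipole operator $O_{11}$ to one loop in three-flavor chiral perturbation
theory, starting from its complete chiral realization. Three leading couplings
enter $K\to\pi\pi$. The $m_\pi^2$ suppression found in the chiral quark model
and in dual QCD is removed by a calculable $m_K^4\ln m_K^2$ term. The equality
of the $K\to\pi$ and $K\to\pi\pi$ $B$ parameters, which has been used to
interpret lattice results, fails already at leading order. We derive the
relation that replaces it.
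\end{abstract}

New physics can generate a large $s\to dg$ dipole interaction \cite{kagan},
\begin{equation}
H_{eff}=C_{11}O_{11}+{\rm h.c.},\qquad
O_{11}=\frac{g_s}{8\pi^2}\,\bar s\,(m_dR+m_sL)\,\sigma\!\cdot\!G\,d ,
\end{equation}
where $L,R=(1\mp\gamma_5)/2$ and
$\sigma\!\cdot\!G=\sigma_{\mu\nu}T^aG_a^{\mu\nu}$. Its effect on
$\epsilon'/\epsilon$ is proportional to the $K\to\pi\pi$ matrix element. The
lowest term in the chiral expansion of this matrix element vanishes
\cite{donhol} by the theorem of Feinberg, Kabir and Weinberg (FKW) \cite{fkw}.

Bertolini, Eeg and Fabbrichesi represented the next term by one chiral
operator and found an amplitude proportional to $m_\pi^2$ \cite{berto}. He and
Valencia pointed out that symmetry also allows a double-trace operator, whose
amplitude is proportional to $m_K^2$ \cite{hv}. Later work kept the single
operator. It is the basis of the usual relations among $K\to\pi$, $K\to2\pi$
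and $K\to3\pi$ \cite{dim}, of the interpretation of the ETM lattice calculation
\cite{etm}, and of the dual QCD estimate of Buras and G\'erard \cite{bg}. All
of these treat the chiral operator at tree level, and Ref.~\cite{etm} notes
that the next order is not known analytically. Chiral loops have been computed
for four-quark operators \cite{kambor,loops} and for new operators of dimension
six and seven \cite{ckj}. Here we compute them for $O_{11}$.

We use the notation $\tr{\ }$ for the flavor trace, and
\begin{equation}
U=u^2=e^{i\phi_a\lambda_a/F},\qquad u_\mu=iu^\dagger\partial_\mu U u^\dagger,
\qquad \chi_\pm=u^\dagger\chi u^\dagger\pm u\chi^\dagger u ,
\end{equation}
with $F\approx92$~MeV. The strong Lagrangian begins with
$\frac{F^2}{4}\tr{u_\mu u^\mu+\chi_+}$ \cite{gl}. In the isospin limit
$\chi={\rm diag}(x,x,2k-x)$. The lowest-order squared masses of $\pi$, $K$ and
$\eta$ are then $x$, $k$ and $e=(4k-x)/3$. We write $\delta=k-x$.

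We introduce the dipole operator through a source $h$,
\begin{equation}
\delta{\cal L}=-g_s\,\bar q_R\,h\,\sigma\!\cdot\!G\,q_L+{\rm h.c.}
\end{equation}
The choice $h=\lambda_6$ gives the parity-even operator and $h=i\lambda_6$ the
parity-odd one. Let $T$ be the amplitude for $\phi_6\to\pi^0\pi^0$ with
$h=i\lambda_6$. The transition is purely $\Delta I=1/2$, so that, up to a
conventional phase,
\begin{equation}
\langle\pi^+\pi^-|O_{11}|K^0\rangle=\frac{m_s-m_d}{16\pi^2}\,\frac{T}{\sqrt2}.
\label{norm}
\end{equation}

The source $h$ transforms like $\chi$, and we define $h_\pm$ in the same way as
$\chi_\pm$. Each term of the Gasser--Leutwyler Lagrangian that contains $\chi$
has a partner linear in $h$. There are no further terms at this order, because
products such as $\tr{h_+\chi_-}$ are parity odd. Thus, apart from contact
terms,
\begin{equation}
\delta{\cal L}=c_0\,\delta{\cal L}_{mass}+\frac{F^2}{4}\sum_{i=4}^8c_iW_i
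+{\cal O}(hp^4),
\label{lag}
\end{equation}
\begin{align}
W_4&=\tr{h_+}\tr{u_\mu u^\mu}, & W_5&=\tr{h_+u_\mu u^\mu}, &
W_6&=\tr{h_+}\tr{\chi_+},\nonumber\\
W_7&=\tr{h_-}\tr{\chi_-}, & W_8&=\tr{h_-\chi_-}. &&\nonumber
\end{align}
Here $\delta{\cal L}_{mass}$ is the full change of the strong Lagrangian under
$\chi\to\chi+h$. It begins with $\frac{F^2}{4}W_0$, where $W_0=\tr{h_+}$. It
represents a quark density, which is the divergence of a current, and so it
does not contribute to $T$ at any order. This is the FKW theorem. With this
term separated, $c_4,\dots,c_8$ are finite and independent of the chiral scale
$\mu$. They are also unaffected by mixing of the dipole operator with the
density.

The same construction has been used for flavor-diagonal dipole moments
\cite{edm}. References~\cite{berto,dim,etm,bg} keep only $W_5$, and
Ref.~\cite{hv} adds $W_4$.

Two identities shorten the list. The first follows from
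$\nabla_\mu h_\pm=\frac i2\{u_\mu,h_\mp\}$ and the equation of motion
$\nabla^\mu u_\mu=\frac i2(\chi_--\frac13\tr{\chi_-})$:
\begin{equation}
W_5=-\tfrac12W_8+\tfrac16W_7-\partial^2W_0 .
\label{eom}
\end{equation}
The second is the Cayley--Hamilton identity behind the Kaplan--Manohar
transformation \cite{km}. If $h$ has only $ds$ and $sd$ entries, it reads
$\tr{hU^\dagger}\tr{\chi U^\dagger}-\tr{hU^\dagger\chi U^\dagger}=-x\tr{hU}$.
Therefore
\begin{equation}
W_8=\tfrac12(W_6+W_7)\pm xW_0 ,
\label{ch}
\end{equation}
with the upper sign for $h=\lambda_6$ and the lower one for $h=i\lambda_6$. Up
to the mass operator and its derivative, Eq.~\ref{lag} becomes
$\frac{F^2}{4}\sum g_iV_i$, where
\begin{align}
V_1&=W_0\tr{u_\mu u^\mu+\chi_+-2\chi}, & g_1&=c_4,\nonumber\\
V_2&=W_0\tr{\chi_+-2\chi}, & g_2&=c_6-c_4+\tfrac12c_8-\tfrac14c_5,\nonumber\\
V_3&=W_7, & g_3&=c_7+\tfrac12c_8-\tfrac1{12}c_5 .
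\label{gi}
\end{align}

The loop functions that we need are
\begin{align}
A_P&=\frac{m_P^2}{16\pi^2}\ln\frac{m_P^2}{\mu^2},\qquad
\bar J_{PQ}(s)=J_{PQ}(s)-J_{PQ}(0),\nonumber\\
J_{PQ}(s)&=-\frac1{16\pi^2}\int_0^1dz\left[1+
\ln\frac{zm_P^2+(1-z)m_Q^2-z(1-z)s-i0}{\mu^2}\right],\nonumber\\
X(t)&=(2k+2x-t)J_{K\pi}(t)-\delta^2\bar J_{K\pi}(t)/t,\nonumber\\
Y(t)&=(2k+2x-3t)J_{K\eta}(t)+\delta^2\bar J_{K\eta}(t)/t .
\end{align}
When no argument is shown, $J_{PP}$ is evaluated at $s=k$, and $X$, $Y$ at
$t=x$. Our main result is the amplitude through next-to-leading order,
\begin{equation}
T=-\frac{2F^2}{F_\pi^2F_K}\left\{g_1m_K^2+2g_2m_\pi^2+\frac1{F^2}
\left[\sum_{i=1}^3g_i\ell_i+d_1k^2+d_2kx+d_3x^2\right]\right\},
\label{main}
\end{equation}
with
\begin{align}
\ell_1={}&-(k+3x)A_\pi-\tfrac54kA_K-\tfrac1{12}(5k-4x)A_\eta\nonumber\\
&+\tfrac12k(2k-x)J_{\pi\pi}+\tfrac34k^2J_{KK}+\tfrac16kxJ_{\eta\eta}
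+\tfrac14kX,\nonumber\\
\ell_2={}&-x\left(7A_\pi+\tfrac{11}2A_K+\tfrac56A_\eta\right)\nonumber\\
&+x(2k-x)J_{\pi\pi}+\tfrac32k^2J_{KK}+\tfrac13exJ_{\eta\eta}+\tfrac12xX,
\nonumber\\
\ell_3={}&-\tfrac12(k+x)A_K+\tfrac16(3k-x)A_\eta+\tfrac29\delta xJ_{\eta\eta}
-\tfrac16\delta\,Y .
\label{ells}
\end{align}
In Eq.~\ref{main} the masses $m_K$, $m_\pi$ and the decay constants $F_K$,
$F_\pi$ are physical. The constants $d_i(\mu)$ collect the counterterms and
absorb the divergences. They are not fixed by symmetry. All the non-analytic
dependence on the quark masses is determined by $g_1$, $g_2$ and $g_3$.

\head{The One-Loop Calculation}

We use the background field method \cite{gl} with dimensional regularization,
and set $F=1$. Write $U=ue^{i\xi}u$, where $\xi=\xi_a\lambda_a$ is the
fluctuation and $u$ is now a classical solution. To the order needed,
\[
u=\exp\tfrac i2(K\lambda_6+a\lambda_3),
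\]
so $K$ is the kaon field and $a$ the neutral pion field. We keep terms at most
linear in $K$ and quadratic in $a$.

Define Hermitian matrices by $u\lambda_6u=p_c+ip_s$ and
$u\chi u=\chi_c+i\chi_s$. Expanding the exponentials gives
\begin{align}
p_c&=(1-\tfrac18a^2)\lambda_6+\tfrac14Ka\,{\rm diag}(0,3,1),\nonumber\\
p_s&=-\tfrac12a\lambda_6+K\,{\rm diag}(0,\,1-\tfrac7{24}a^2,\,1-\tfrac1{24}a^2),
\nonumber\\
\chi_c&=\chi-\tfrac12xa^2\,{\rm diag}(1,1,0)+\tfrac14(k+x)Ka\lambda_6,\nonumber\\
\chi_s&=xa\lambda_3+K\left[k-\tfrac1{24}(k+3x)a^2\right]\lambda_6 .
\label{mats}
\end{align}
For $h=i\lambda_6$ the traces depend on $\xi$ through
\begin{align}
W_0&=2\tr{p_s\cos\xi+p_c\sin\xi}, &
\tr{h_-}&=2i\tr{p_c\cos\xi-p_s\sin\xi},\nonumber\\
\tr{\chi_+}&=2\tr{\chi_c\cos\xi-\chi_s\sin\xi}, &
\tr{\chi_-}&=-2i\tr{\chi_s\cos\xi+\chi_c\sin\xi},
\label{traces}
\end{align}
and the linear terms are
\begin{align}
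\tr{p_c\xi}&=2(1-\tfrac18a^2)\xi_6-\tfrac14Ka\,(3\xi_3-\xi_8/\sqrt3),\nonumber\\
\tr{p_s\xi}&=-a\xi_6-K(1-\tfrac7{24}a^2)\xi_3-K(1+\tfrac5{24}a^2)\xi_8/\sqrt3,
\nonumber\\
\tr{\chi_c\xi}&=-(4\delta+xa^2)\xi_8/\sqrt3+\tfrac12(k+x)Ka\,\xi_6,\nonumber\\
\tr{\chi_s\xi}&=2xa\xi_3+2K\left[k-\tfrac1{24}(k+3x)a^2\right]\xi_6 .
\label{lin}
\end{align}

The strong Lagrangian at second order in $\xi$ is
\begin{equation}
\tfrac14\tr{\nabla_\mu\xi\nabla^\mu\xi+\tfrac14[u_\mu,\xi][u^\mu,\xi]
-\tfrac12\chi_+\xi^2}.
\label{quad}
\end{equation}
With two outgoing pions of invariant mass squared $k$, it gives the vertex
$\frac12\sum S_b\xi_b^2$, where
\[
S_1=S_2=k-x,\qquad S_3=x,\qquad S_4=\dots=S_7=k/4,\qquad S_8=x/3 .
\]
Now take an incoming kaon $p$ and an outgoing pion $p'$, with $q=p-p'$ and
$t=q^2$. The vertices that emit $\xi_3$ or $\xi_8$ with momentum $l_1$,
together with $\xi_6$ with momentum $l_2$, are
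\begin{align}
\xi_3\xi_6:&\qquad \tfrac18\left[2k+2x-t-(p+p')\cdot(l_2-l_1)\right],\nonumber\\
\xi_8\xi_6:&\qquad -\tfrac1{8\sqrt3}\left[2k+2x-3t-3(p+p')\cdot(l_2-l_1)\right].
\label{tvert}
\end{align}
The bubble integral of $l_2-l_1$ is $q\,(k-m_P^2)\bar J_{KP}(t)/t$, with
$P=\pi$ or $\eta$. Closing these two vertices on a constant weak vertex
therefore gives $X(t)/8$ and $-Y(t)/(8\sqrt3)$.

The part of a weak operator that is quadratic in $\xi$ contributes according to
three rules.
\begin{enumerate}
\item A vertex $K\xi_b^2$ contributes $S_bJ_{bb}$.
\item The vertices $a\xi_3\xi_6$ and $a\xi_8\xi_6$ contribute $X/4$ and
$-Y/(4\sqrt3)$, after summing over the two pions.
\item A direct contraction replaces $\xi_b\xi_c$ by $\delta_{bc}A_b$. In
particular $\xi^2\to{\rm diag}(\alpha,\alpha,\beta)$, with
\[
\alpha=3A_\pi+2A_K+\tfrac13A_\eta,\qquad \beta=4A_K+\tfrac43A_\eta .
\]
If the result is $t_1K+t_3Ka^2$, it contributes $2t_3+t_1/3$.
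\end{enumerate}
The last rule includes the kaon pole graph. To obtain it, cancel the linear
term by subtracting a multiple of $W_0=4K-\frac23Ka^2$, which does not change
$T$ \cite{bdspw,kambor}.

The $V_i$ have no linear term at tree level. The remaining strong corrections
therefore enter only through the external legs and the masses.
Equation~\ref{quad} gives
\[
Z_\pi=1+2A_\pi+A_K,\qquad Z_K=1+\tfrac34A_\pi+\tfrac32A_K+\tfrac34A_\eta ,
\]
which equal $F^2/F_\pi^2$ and $F^2/F_K^2$ up to polynomial terms. This accounts
for the prefactor in Eq.~\ref{main}. The tree amplitudes of $V_1$, $V_2$, $V_3$
are
\begin{equation}
-8m_K^2+\Delta,\qquad -16m_\pi^2+\Delta,\qquad 0,
\label{tree}
\end{equation}
where $\Delta=16(m_\pi^2-x)=8xA_\pi-\frac83xA_\eta$ up to polynomial terms. We
now compute the loops of each operator.

{\it The operator $V_1$.} Write $V_1=W_0\Lambda$, and let a superscript denote
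the order in $\xi$. The background equation of motion gives
$\Lambda^{(1)}=-2\partial^\mu\tr{u_\mu\xi}$. Also
$\Lambda^{(2)}=\partial^2(\xi_b\xi_b)$, up to a term containing the inverse
propagator, whose contraction vanishes. After integration by parts,
\[
V_1^{(2)}=(\partial^2W_0)\,\xi_b\xi_b-\tr{p_s\xi^2}\Lambda^{(0)}
+4\,\partial^\mu\tr{p_c\xi}\,\tr{u_\mu\xi}.
\]
The first term gives
$-4k[(2k-x)J_{\pi\pi}+kJ_{KK}+\frac13xJ_{\eta\eta}]$. The two-pion matrix
element of $\Lambda^{(0)}$ is $-2k$, so the second gives $2k(\alpha+\beta)$.

In the third term $\tr{u_\mu\xi}=-2(\xi_6\partial_\mu K+\xi_3\partial_\mu a)$.
Its direct contraction is
\[
4A_K\,a\,\partial a\cdot\partial K+6A_\pi\,\partial(Ka)\cdot\partial a
\ \longrightarrow\ 4kA_K+12xA_\pi .
\]
Its vertices are $-8kK\xi_6^2$ and $-16\,\partial^\mu a\,\xi_3\partial_\mu\xi_6$.
The former gives $-2k^2J_{KK}$. In momentum space the latter is
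\[
-16\,q\cdot l_2=-8\left[k+(l_2^2-k)-(l_1^2-x)\right].
\]
The constant gives $-2kX$. The other two terms cancel a propagator, and with
Eq.~\ref{tvert} they give $2(k+2x)A_\pi-6kA_K$. The sum of all these terms and
$\Delta$ is $-8\ell_1$.

{\it The operator $V_2$.} From Eq.~\ref{traces},
\[
V_2^{(2)}=-W_0\tr{\chi_c\xi^2}-4\tr{p_c\xi}\tr{\chi_s\xi}+2xa^2\tr{p_s\xi^2}.
\]
By rule 3 the three terms give $8x\alpha$, $4xA_K+12xA_\pi$ and
$4x(\alpha+\beta)$. The vertices are
$-8K\sum m_b^2\xi_b^2-16kK\xi_6^2-16xa\xi_3\xi_6$, and they give
\[
-8x(2k-x)J_{\pi\pi}-12k^2J_{KK}-\tfrac83exJ_{\eta\eta}-4xX .
\]
The sum, including $\Delta$, is $-8\ell_2$.

{\it The operator $V_3$.} Only $-4\tr{p_s\xi}\tr{\chi_c\xi}$ contributes. Its
direct contraction has
\[
t_1=-\tfrac{16}3\delta A_\eta,\qquad t_3=2(k+x)A_K-\tfrac29(5k+x)A_\eta .
\]
The vertices $-\frac{16}3\delta K\xi_8^2-\frac{16}{\sqrt3}\delta\,a\xi_8\xi_6$
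give $-\frac{16}9\delta xJ_{\eta\eta}+\frac43\delta Y$. The vertex
$K\xi_3\xi_8$ has no strong partner. The sum is $-8\ell_3$.

All other graphs at this order are trees with a higher-order vertex. After the
linear term is removed as in rule 3, they give a quadratic polynomial in $k$
and $x$. This completes the derivation of Eq.~\ref{main}.

There are three checks. First, the coefficient of $J_{\pi\pi}$ is $(2k-x)/2$
times the tree amplitude, as Watson's theorem requires.

Second, $W_8-2kW_0$ can be treated directly, without using Eq.~\ref{ch}. Its
quadratic part is
\[
-\tr{\xi^2(\{p_s,\chi_c\}+\{p_c,\chi_s\}-2kp_s)}
-2\tr{p_s\xi\chi_c\xi+p_c\xi\chi_s\xi},
\]
and the three rules give
\begin{align*}
&24xA_\pi+(2k+24x)A_K+(\tfrac{16}3x-2k)A_\eta\\
&-4x(2k-x)J_{\pi\pi}-6k^2J_{KK}-\tfrac43x(2k-x)J_{\eta\eta}-2xX+\tfrac23\delta Y .
\end{align*}
This is half the sum of the loops of $V_2$ and $V_3$, in agreement with
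Eq.~\ref{ch}.

Third, Bijnens and Celis found that the $m_\pi^2\ln m_\pi^2$ term in a
$\Delta I=1/2$ amplitude is a universal factor $1-\frac38A_\pi/F^2$
\cite{bc}. For small $x$, $J_{\pi\pi}$ contains $-2A_\pi/k$ and $X$ contains
$A_\pi$. The coefficient of $g_1kA_\pi$ in Eq.~\ref{main}, including the
prefactor, is then $-1-2+\frac14+\frac{19}8=-\frac38$.

\head{The $K\to\pi$ and $K\to0$ Matrix Elements}

It is convenient to divide these by the corresponding matrix elements of
$\delta{\cal L}_{mass}$. Call the ratios $r(t)$ for $K\to\pi$ with
$h=\lambda_6$, and $r_0$ for $K\to0$ with $h=i\lambda_6$. The $V_i$ do not
contribute at tree level, so the leading terms come from the multiples of $W_0$
and $\partial^2W_0$ set aside in Eqs.~\ref{eom}--\ref{gi}.

For $h=\lambda_6$ we replace $(p_s,p_c)$ by $(p_c,-p_s)$ in
Eq.~\ref{traces}, so that $W_0=2Ka$. Let
\[
\Omega=6xA_\pi+8kA_K+2eA_\eta
\]
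be the contraction of $\tr{\chi\xi^2}$. In both $V_1$ and $V_2$ the product of
the two linear terms contracts to $-8Ka(kA_K+xA_\pi)$. In $V_2$ there is also
$-2Ka\,\Omega$. In $V_3$ the term $-4\tr{p_c\xi}\tr{\chi_c\xi}$ contracts to
$-4Ka[(k+x)A_K-\frac13\delta A_\eta]$, and it contains the vertex
$\frac{32}{\sqrt3}\delta\,\xi_8\xi_6$.

For $K\to0$ we have $W_0=4K$. The coefficients of $K$ in the contractions of
$V_1$, $V_2$, $V_3$ are $-16kA_K$, $-16kA_K-4\Omega$ and
$-\frac{16}3\delta A_\eta$. Here the source carries momentum, so no total
derivative is dropped.

With $\bar c=c_0+2c_6\tr{\chi}$ we obtain
\begin{align}
r(t)={}&\bar c+(2c_8-c_5)(k+x)+c_5t
-\frac1{F^2}\Big\{4(g_1+g_2)(kA_K+xA_\pi)+g_2\Omega\nonumber\\
&\qquad+g_3\left[2(k+x)A_K-\tfrac23\delta\,(A_\eta-Y(t))\right]\Big\},
\label{kpi}\\
r_0={}&\bar c+(2c_8-c_5)k+c_5m_K^2
-\frac1{F^2}\Big\{4(g_1+g_2)kA_K+g_2\Omega+\tfrac43g_3\delta A_\eta\Big\},
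\label{kvac}
\end{align}
up to counterterms that are quadratic polynomials in $t$, $k$ and $x$. At $x=0$
one has $Y(k)=3(A_\eta-A_K)$, and hence $r(m_K^2)=r_0$. This is the
Callan--Treiman soft-pion relation \cite{ct}, and it provides a further check.

\head{Chiral Quark Model and Dual QCD Estimates}

Both approaches give $W_5$ alone \cite{berto,bg}. Then $g_1=0$,
$g_2=-c_5/4$ and $g_3=-c_5/12$, and the tree amplitude is $c_5m_\pi^2/F$.

To see whether this suppression survives, set $x=0$ and let
${\cal L}_K=\ln(k/\mu^2)/16\pi^2$. Up to analytic terms, $A_K\to k{\cal L}_K$,
$A_\eta\to\frac43k{\cal L}_K$, $J_{PP}\to-{\cal L}_K$ and
$X,Y\to-2k{\cal L}_K$. Equation~\ref{ells} becomes
\begin{equation}
(\ell_1,\ell_2,\ell_3)\to
\left(-\tfrac{73}{18},\,-\tfrac32,\,\tfrac12\right)k^2{\cal L}_K .
\end{equation}
Since the counterterms are polynomials, the amplitude can vanish identically in
$m_s$ at $m_\pi=0$ only if $g_1=0$ and $g_3=3g_2$. The operator $W_5$ violates
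the second condition. It gives
\begin{equation}
T=\frac{c_5}{F}\left[m_\pi^2+\frac23\,\frac{m_K^4}{(4\pi F)^2}
\ln\frac{\mu^2}{m_K^2}+\dots\right],
\label{log}
\end{equation}
where the dots stand for an analytic $m_K^4$ term and for corrections that
vanish with $m_\pi$.

He and Valencia showed that symmetry does not require the $m_\pi^2$
suppression. Equation~\ref{log} shows that meson loops remove it even when the
double-trace coupling is zero. For $m_\pi=135$~MeV, $m_K=494$~MeV and
$\mu=770$~MeV the logarithm is about $1.4$ times the tree term. The analytic
$m_K^4$ term can be of similar size and of either sign, so we do not claim an
enhancement. The conclusion is that the tree-level formula has no parametric
accuracy at the physical masses.

\head{Lattice Estimate}

The ETM collaboration defines parameters $B^{K\pi}$ and $B^{K2\pi}$ by dividing
the two matrix elements by $p\cdot p'$ and by $m_\pi^2$. They are normalized so
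that both equal $B_{CMO}$ if only $W_5$ is present \cite{etm}. With the mesons
at rest they find $B^{K\pi}=0.273(69)$ at the physical point and $0.076(23)$ in
the $SU(3)$ chiral limit. They attribute the difference to higher chiral
orders. Buras and G\'erard find $B_{CMO}=0.33$ and argue that the second
lattice number should be multiplied by four \cite{bg}.

Let $b_i$ denote $c_i$ in the units where $b_5=B_{CMO}$. At leading order
Eq.~\ref{main} gives
\begin{equation}
B^{K2\pi}=b_5-2b_8-4b_6-2b_4\left(\frac{m_K^2}{m_\pi^2}-2\right).
\label{b2}
\end{equation}
For $K\to\pi$, consider the single-trace terms $W_5$ and $W_8$, which are of
the same order in $p^2$ and in $1/N_c$. The lattice subtraction then sets
$\bar c=0$, and Eq.~\ref{kpi} gives at leading order
\begin{equation}
B^{K\pi}=b_5-2b_8-b_8\,\frac{(m_K-m_\pi)^2}{m_Km_\pi}.
\label{b1}
\end{equation}
The two parameters therefore differ even at large $N_c$. In that limit
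$B^{K2\pi}$ equals the value of $B^{K\pi}$ for {\it degenerate} mesons, and not
its value at the physical point.

The last factor in Eq.~\ref{b1} is $1.9$ for physical masses. The two lattice
numbers are reproduced by $b_5-2b_8\approx0.08$ and $b_8\approx-0.10$, with no
higher-order correction. Equation~\ref{b2} would then read
\[
B^{K2\pi}\approx0.08-4b_6-23b_4 .
\]
These numbers are only illustrative. The published extrapolation does not
contain the $1/m_\pi$ term of Eq.~\ref{b1}, and the data should be refitted.
The mass dependence that Ref.~\cite{etm} sees in its $K\to K$ channel also
requires $c_6$ or higher orders.

\head{Beyond the Standard Model}

We have not assumed that $h$ is proportional to a quark mass. If the chirality
flip comes from a heavy particle, only the factor multiplying $T$ in
Eq.~\ref{norm} changes. In either case Eq.~\ref{b2} shows that $b_4$, although
suppressed by $1/N_c$, can dominate the contribution to $\epsilon'/\epsilon$. A
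value $|b_4|=0.015$ already contributes as much as the dual QCD estimate. This
coupling is absent from $K\to\pi$ and $K\to0$ at leading order, so these matrix
elements cannot determine $T$.

One more two-meson matrix element is enough. Subtract from the dipole operator
the multiple of the quark density that makes $r_0=0$, and use the same multiple
for all flavors. For the subtracted operator define
\begin{align*}
G(s)&=\langle\pi^0\pi^0|\delta{\cal L}|0\rangle &&
\text{with } h={\rm diag}(0,0,1),\\
H(t)&=\langle\pi^+|\delta{\cal L}|K^+\rangle && \text{with } h=\lambda_6 .
\end{align*}
Thus $G$ is the form factor of $\bar s\,\sigma\!\cdot\!G\,s$ in the pion, a
quark-disconnected quantity.

After the subtraction $c_0$ is of order $p^2$, and only $W_4$ and $W_6$
contribute to $G$ at leading order:
\[
G(s)=-c_4(s-2x)-2c_6x .
\]
Also $H=-r/2$ at this order. Equations~\ref{kpi} and \ref{kvac} with $r_0=0$
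give $H(k)=-(c_8-\frac12c_5)x$. The sum is $G(k)+H(k)=-(g_1k+2g_2x)$.
Comparison with Eq.~\ref{main} yields
\begin{equation}
T=\frac2F\left[G(m_K^2)+H(m_K^2)\right]+{\cal O}(p^4).
\label{let}
\end{equation}

This relation replaces $B^{K2\pi}=B^{K\pi}$. It is in the spirit of the
reduction of $K\to\pi\pi$ for four-quark operators in Ref.~\cite{bdspw}, and it
is insensitive to the power-divergent mixing with the quark density. At this
order $G$ and $H$ are linear functions, so they can be found from matrix
elements between one-meson states. No relation of this kind can fix $T$ at the
next order, because the operator $\tr{h_-\chi_-}\tr{u_\mu u^\mu}$ contributes
to $T$ but not to $G$, $H$ or $r_0$.

We have not determined the couplings $g_i$ and $d_i$, and so we give no
numerical value for the matrix element. Bounds on the dipole coefficient from
$\epsilon'/\epsilon$ that use $B_{CMO}\approx0.3$ assume that the additional
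terms in Eqs.~\ref{log} and \ref{b2} are small. A lattice calculation of the
slope of $G$ would test the most sensitive part of that assumption.

\begin{thebibliography}{99}

\bibitem{kagan} A.~Kagan, {\it Phys. Rev.} {\bf D51} (1995) 6196.

\bibitem{donhol} J.~Donoghue and B.~Holstein, {\it Phys. Rev.} {\bf D32}
(1985) 1152.

\bibitem{fkw} G.~Feinberg, P.~Kabir and S.~Weinberg, {\it Phys. Rev. Lett.}
{\bf 3} (1959) 527.

\bibitem{berto} S.~Bertolini, J.~Eeg and M.~Fabbrichesi, {\it Nucl. Phys.}
{\bf B449} (1995) 197.

\bibitem{hv} X.-G.~He and G.~Valencia, {\it Comment on the Matrix Element of
$O_{11}$}, ISU-HET-99-8 (1999).

\bibitem{dim} G.~D'Ambrosio, G.~Isidori and G.~Martinelli, hep-ph/9911522.

\bibitem{etm} M.~Constantinou {\it et al.} (ETM Collaboration),
{\it Phys. Rev.} {\bf D97} (2018) 074501, arXiv:1712.09824.

\bibitem{bg} A.~J.~Buras and J.-M.~G\'erard, arXiv:1803.08052.

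\bibitem{kambor} J.~Kambor, J.~Missimer and D.~Wyler, {\it Nucl. Phys.}
{\bf B346} (1990) 17; {\it Phys. Lett.} {\bf B261} (1991) 496.

\bibitem{loops} V.~Cirigliano and E.~Golowich, hep-ph/9912513; J.~Laiho and
A.~Soni, hep-ph/0203106.

\bibitem{ckj} P.~Chen, H.~Ke and X.~Ji, arXiv:0810.3080.

\bibitem{gl} J.~Gasser and H.~Leutwyler, {\it Nucl. Phys.} {\bf B250} (1985)
465.

\bibitem{edm} C.-Y.~Seng and M.~Ramsey-Musolf, arXiv:1611.08063; J.~de~Vries,
E.~Mereghetti, C.-Y.~Seng and A.~Walker-Loud, arXiv:1612.01567.

\bibitem{km} D.~Kaplan and A.~Manohar, {\it Phys. Rev. Lett.} {\bf 56} (1986)
2004.

\bibitem{bdspw} C.~Bernard, T.~Draper, A.~Soni, H.~D.~Politzer and M.~Wise,
{\it Phys. Rev.} {\bf D32} (1985) 2343.

\bibitem{bc} J.~Bijnens and A.~Celis, arXiv:0906.0302.

\bibitem{ct} C.~Callan and S.~Treiman, {\it Phys. Rev. Lett.} {\bf 16} (1966)
153.

\end{thebibliography}
\end{document}
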